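# A short proof of the Chung–Pereyra–Pérez commutator theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chung, Pereyra and Pérez proved that an $A_2$ bound for a linear operator passes to its commutators with BMO functions, at the cost of one power of $[w]_{A_2}$ per commutator. The standard proof combines Cauchy's estimate with the John–Nirenberg theorem and a sharp reverse Hölder inequality. We replace both theorems by one short induction. The proof is self-contained, and it lowers the dimensional constant from order $4^n$ to $16(n+1)$.

## 1. The theorem

Cubes in $\mathbb R^n$ are half-open, with sides parallel to the axes. We write $h_E=|E|^{-1}\int_E h$ and $w(E)=\int_E w$, and set
$$
\|h\|_*=\|h\|_{BMO}=\sup_Q\frac1{|Q|}\int_Q|h-h_Q|,
\qquad
[w]=[w]_{A_2}=\sup_Q\, w_Q\,(w^{-1})_Q .
$$
The commutators of a linear operator $T$ are $T_b^0=T$ and $T_b^k=[b,T_b^{k-1}]$. Explicitly,
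$$
T_b^kf=\sum_{j=0}^k(-1)^j\binom kj\, b^{k-j}\,T(b^jf).
$$
This formula makes sense when $f,bf,\dots,b^kf\in L^2(w)$. Such $f$ are dense in $L^2(w)$, and the norm of $T_b^k$ is taken over them. Scalars are complex; a real operator can be complexified without changing its norm.

**Theorem.** Let $T$ be a linear operator and $\varphi:[1,\infty)\to[0,\infty)$ an increasing function such that
$$
\|T\|_{L^2(v)}\le\varphi([v])\qquad\text{for all } v\in A_2 .
$$
Then for all $w\in A_2$, all real or complex $b\in BMO$, and all $k\ge1$,
$$
\|T_b^k\|_{L^2(w)}\le k!\,\Big(16(n+1)\,[w]\,\|b\|_*\Big)^k\,\varphi(4[w]). \tag{1}
$$

The case $k=1$ is the main theorem of Chung, Pereyra and Pérez [CPP, Theorem 3.1], with $c_n=16(n+1)$ and $\gamma_n=4$. The general case is their Corollary 3.2. Their examples show that the power of $[w]$ cannot be lowered.

### Previous proofs

Coifman, Rochberg and Weiss [CRW] introduced the idea of applying Cauchy's formula to $e^{zb}Te^{-zb}$, and it was developed in [ABKP]. It reduces the theorem to the estimate
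$$
[we^{h}]\lesssim[w]\qquad\text{when } \|h\|_*\ll 1/[w]. \tag{2}
$$
The difficulty lies in (2). In [CPP] it is proved in three steps.

1. The John–Nirenberg theorem, which is quoted, controls exponentials of $h$. It rests on a Calderón–Zygmund decomposition of $h$.
2. A reverse Hölder inequality with exponent $1+2^{-n-5}/[w]$ controls powers of $w$ and $w^{-1}$. It needs a second Calderón–Zygmund decomposition, this time of the weight and at every level above its mean, followed by a level-set inequality and an absorption argument.
3. Hölder's inequality joins the two.

The resulting constant $c_n$ is of order $4^n$.

Hytönen and Pérez [HP] refined the theorem using $A_\infty$ constants. Bényi, Martell, Moen, Stachura and Torres [BMMST] extended it to many other settings. The proof of the sharp reverse Hölder inequality was shortened in [HPR], and a concise derivation of (2) appears in [H, §2]. All the proofs for general $T$ that I know follow the three steps above. Dyadic and sparse proofs are available for singular integrals, but they use the structure of $T$.

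### What is new

The proof below drops steps 2 and 3, and in place of step 1 it gives a direct induction. The weight is never decomposed, and its higher integrability is never used. The $A_2$ condition enters the induction through one application of the Cauchy–Schwarz inequality. Beyond basic integration theory, we use only Lebesgue's differentiation theorem and Cauchy's estimate. To my knowledge, the linear dependence on $n$ in (1) is also new.

The ingredients are classical. The last step is that of [CRW]. The stopping argument adapts that of John and Nirenberg [JN]; see also [J]. Related arguments for weighted and more general norms appear in [HT, MRR, LLO]. The lemma below is a weighted John–Nirenberg inequality, which goes back in qualitative form to [MW]. Its quantitative form is known up to the dimensional constant [IR, Lemma 4.7], where it is deduced from the two theorems that we avoid. Polynomial dependence on $n$ in the unweighted John–Nirenberg inequality is due to Wik [W].

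The point of this note is that the stopping argument, run directly against $w\,dx$, already gives the sharp range in (2).

## 2. The proof

### Sets that fill half of a cube

Let $w\in A_2$ and let $h\in BMO$ be real. If $E$ is a measurable subset of a cube $Q$ and $|E|\ge|Q|/2$, then
$$
w(E)\ge\frac{w(Q)}{4[w]} \tag{A}
$$
and
$$
h_E\le h_Q+\|h\|_* . \tag{B}
$$
For (A), Cauchy–Schwarz gives
$$
\tfrac14|Q|^2\le|E|^2\le w(E)\,w^{-1}(Q)\le w(E)\,\frac{[w]\,|Q|^2}{w(Q)} .
$$
For (B), since $h-h_Q$ has mean zero on $Q$,
$$
\int_E(h-h_Q)\le\int_Q(h-h_Q)_+=\tfrac12\int_Q|h-h_Q|\le|E|\,\|h\|_* .
$$

### The induction

**Lemma.** Let $w\in A_2$ and $s=1/(8[w])$. If $h$ is real and $(n+1)\|h\|_*\le s$, then for every cube $Q$,
$$
\int_Q e^{h-h_Q}\,w\le 2\,w(Q). \tag{3}
$$

*Proof.* Given $Q$, let $Q_j$ be the maximal dyadic subcubes of $Q$ with $h_{Q_j}>h_Q+\|h\|_*$. They are disjoint. Put $E_Q=Q\setminus\bigcup_jQ_j$.

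If the union of the $Q_j$ is nonempty, the mean of $h$ over it exceeds $h_Q+\|h\|_*$. By (B), the union therefore fills less than half of $Q$. Together with (A), this gives
$$
|E_Q|\ge\tfrac12|Q|,\qquad w(E_Q)\ge 2s\,w(Q). \tag{4}
$$

We also have
$$
h\le h_Q+s\ \text{ a.e. on }E_Q,\qquad h_{Q_j}\le h_Q+s . \tag{5}
$$
The first inequality follows from Lebesgue's differentiation theorem. For the second, enlarge $Q_j$ to its dyadic parent $P$ by $n$ dilations about their common corner, each of which doubles the volume. Applying (B) at each step gives $h_{Q_j}\le h_P+n\|h\|_*$. Maximality gives $h_P\le h_Q+\|h\|_*$, and (5) follows.

Now let
$$
I_m(Q)=\int_Q e^{\min(h-h_Q,\;ms)}\,w,\qquad m=0,1,2,\dots
$$
We show by induction on $m$ that $I_m(Q)\le2w(Q)$ for all cubes $Q$. This is clear for $m=0$. If it holds for $m$, then (5), the induction hypothesis and (4) give, in turn,
$$
\begin{aligned}
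I_{m+1}(Q)&\le e^s\Big(w(E_Q)+\sum_jI_m(Q_j)\Big)\\
&\le e^s\big(2w(Q)-w(E_Q)\big)\\
&\le 2e^s(1-s)\,w(Q)\le 2w(Q).
\end{aligned}
$$
Monotone convergence gives (3). ∎

Apply the lemma to $(w,h)$ and to $(w^{-1},-h)$, and multiply the two inequalities. The factors $e^{\mp h_Q}$ cancel, so
$$
[we^h]\le4[w]\qquad\text{whenever}\qquad\|h\|_*\le\frac1{8(n+1)[w]} . \tag{6}
$$

### Cauchy's estimate

We now prove the theorem. We may assume that $b$ is not constant. Fix $f\in L^2(w)$, and let $\chi=\chi_N$ be the indicator function of $\{|b|\le N\}$. Since $\chi b$ is bounded, expanding the exponentials shows that
$$
F(z):=\chi e^{zb}\,T(\chi e^{-zb}f)=\sum_{k\ge0}\frac{z^k}{k!}\,\chi\,T_b^k(\chi f) \tag{7}
$$
is an entire function with values in $L^2(w)$.

Let $|z|=r:=\big(16(n+1)[w]\|b\|_*\big)^{-1}$, and put $v=we^{2\operatorname{Re}(zb)}$. Since $\|2\operatorname{Re}(zb)\|_*\le2r\|b\|_*$, estimate (6) gives $[v]\le4[w]$. Hence
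$$
\|F(z)\|_{L^2(w)}\le\|T(\chi e^{-zb}f)\|_{L^2(v)}
\le\varphi(4[w])\,\|e^{-zb}f\|_{L^2(v)}
=\varphi(4[w])\,\|f\|_{L^2(w)} .
$$
Cauchy's estimate for the Taylor coefficients of $F$ yields
$$
\|\chi_N\,T_b^k(\chi_Nf)\|_{L^2(w)}\le k!\,r^{-k}\,\varphi(4[w])\,\|f\|_{L^2(w)} .
$$

Finally, suppose that $b^jf\in L^2(w)$ for $0\le j\le k$. As $N\to\infty$, each $T(\chi_Nb^jf)$ tends to $T(b^jf)$ in $L^2(w)$. So $\chi_NT_b^k(\chi_Nf)\to T_b^kf$ a.e. along a subsequence, and Fatou's lemma gives (1). ∎

## 3. Two complements

The proof is complete, and it uses nothing from this section.

### The estimate (6) is forced by the theorem

Suppose that (1) holds for all $k$, with some constants $c$ and $\gamma\ge1$ in place of $16(n+1)$ and $4$. Fix a cube $Q$ and take $Tf=f_Q\mathbf 1_Q$. Its norm on $L^2(v)$ is $(v_Q(v^{-1})_Q)^{1/2}$, so we may take $\varphi(t)=t^{1/2}$.

Let $b$ be real and nonconstant, and let $z=(2c[w]\|b\|_*)^{-1}$. Summing the series (7) shows that the rank-one operator $f\mapsto F(z)$ has norm at most $2(\gamma[w])^{1/2}$ on $L^2(w)$. The square of this norm equals
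$$
(\chi_Nwe^{2zb})_Q\,(\chi_Nw^{-1}e^{-2zb})_Q .
$$
Letting $N\to\infty$ and taking the supremum over $Q$ gives $[we^{2zb}]\le4\gamma[w]$. This is (6) up to constants.

For $w=1$, Jensen's inequality turns this into the John–Nirenberg inequality. Thus every proof of (1) for all $k$ also proves the John–Nirenberg theorem. Section 2 needs only (A) and Cauchy's estimate beyond a proof of that theorem.

### Other exponents and $A_\infty$ constants

The same stopping cubes give the $A_p$–$A_\infty$ form of (2) found in [HP, H], again without a reverse Hölder inequality. Let $M$ be the Hardy–Littlewood maximal operator over cubes, and let
$$
[w]_{A_\infty}=\sup_Q\frac1{w(Q)}\int_QM(w\mathbf 1_Q)\ \ge1 .
$$

**Proposition.** The lemma also holds for $w\in A_\infty$, with $s=1/(8[w]_{A_\infty})$.

*Proof.* Let $\mathcal S$ consist of $Q$, its stopping cubes $Q_j$, their stopping cubes, and so on. Neither (5) nor the first half of (4) used the $A_2$ condition. The sets $E_S$, $S\in\mathcal S$, are disjoint and satisfy $|E_S|\ge|S|/2$. This gives the standard packing estimate (see [LLO, §5.1]): for $R\in\mathcal S$,
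$$
\sum_{S\in\mathcal S,\ S\subseteq R}w(S)\le2\sum_{S\in\mathcal S,\ S\subseteq R}\int_{E_S}M(w\mathbf 1_R)\le2[w]_{A_\infty}w(R). \tag{8}
$$
The $m$th generation of $\mathcal S$ has measure at most $2^{-m}|Q|$, so almost every point lies in finitely many $S$. Iterating (5) gives $h-h_Q\le s\sum_{S\in\mathcal S}\mathbf 1_S$ a.e. on $Q$. Since $e^s\le1+2s$, almost everywhere on $Q$ we have
$$
e^{h-h_Q}\le\prod_{S\in\mathcal S}(1+2s\mathbf 1_S)
=1+\sum_{m\ge1}(2s)^m\sum_{S_1\supsetneq\dots\supsetneq S_m}\mathbf 1_{S_m},
$$
where the $S_i$ range over $\mathcal S$. Integrate against $w$, and apply (8) $m$ times to the $m$th term. The result is at most $\sum_{m\ge0}(4s[w]_{A_\infty})^m\,w(Q)=2w(Q)$. ∎

Now let $1<p<\infty$, $w\in A_p$ and $\sigma=w^{1-p'}$, so that $[w]_{A_p}=\sup_Qw_Q\,\sigma_Q^{\,p-1}$. Put
$$
K=8(n+1)\max\big\{p\,[w]_{A_\infty},\ p'[\sigma]_{A_\infty}\big\}.
$$
For $K|z|\,\|b\|_*\le1$, apply the proposition to $(w,\ p\operatorname{Re}(zb))$ and to $(\sigma,\ -p'\operatorname{Re}(zb))$. Multiply the first inequality by the $(p-1)$th power of the second. This gives
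$$
[we^{p\operatorname{Re}(zb)}]_{A_p}\le2^p[w]_{A_p}.
$$
Suppose that $\|T\|_{L^p(v)}\le\varphi([v]_{A_p})$ for all $v\in A_p$. The last step of Section 2, carried out in $L^p(w)$, then gives
$$
\|T_b^k\|_{L^p(w)}\le k!\,\big(K\|b\|_*\big)^k\,\varphi\big(2^p[w]_{A_p}\big).
$$
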